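# A natural Cartan formula for polyhedral products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Bendersky, Cohen and Gitler proved a Cartan formula for the cohomology groups of a polyhedral product under a freeness hypothesis. Their isomorphism depends on choices, and in general respects neither products nor Steenrod operations. We prove a formula that is induced by maps of spaces. It is natural and multiplicative, commutes with cohomology operations, and applies to any generalized cohomology theory. Freeness is replaced by a weaker condition, which we show is necessary. For finite pairs and integer coefficients, the condition says that the long exact sequence of each pair splits, so torsion is allowed. For arbitrary pairs, we compute the integral groups from the long exact sequences.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$, with ghost vertices allowed. Let $\underline P=(P_1,\dots,P_m)$ be pointed CW pairs $P_i=(X_i,A_i)$, with inclusions $\iota_i$. The polyhedral smash product is
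$$\widehat Z_K(\underline P)=\bigcup_{\sigma\in K}\ \bigwedge_{i\in\sigma}X_i\wedge\bigwedge_{i\notin\sigma}A_i\ \subset\ X_1\wedge\dots\wedge X_m .$$
The polyhedral product $Z_K(\underline P)$ is defined in the same way with Cartesian products. Adding disjoint base points gives $Z_K(\underline P)_+=\widehat Z_K(\underline P_+)$, so our formulas apply to $Z_K$ too.

### Previous results

For field coefficients and pairs of finite type, the Cartan formula [4, Theorem 5.4 and Corollary 2.5] reads
$$\widetilde H^*(\widehat Z_K(\underline P))\cong\bigoplus_{\substack{\sigma\in K\\ \omega\cap\sigma=\emptyset}}\widetilde H^{*-1}(\operatorname{lk}(\sigma)|_\omega)\otimes\bigotimes_{i\in\sigma}\ker\iota_i^*\otimes\bigotimes_{i\in\omega}\operatorname{coker}\iota_i^*\otimes\bigotimes_{i\notin\sigma\cup\omega}\operatorname{im}\iota_i^* .\tag{1}$$
It is proved by replacing each pair with a *wedge decomposable* pair $(B\vee C,B\vee E)$, in which $E\hookrightarrow C$ is null-homotopic. As noted there, this replacement need not preserve products or Steenrod operations.

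The additive formula also holds for generalized cohomology under a strong freeness condition [3, Theorem 5.4], again without naturality [3, Remark 5.12]. A homological version is treated in [5].

Zheng [9] computed the cohomology ring over a field, and over $\mathbb Z$ under freeness assumptions, using a chain-level "character coproduct". Products are also studied in [2], [3] and [4, §11]. The Steenrod action is described in [1] for pairs $(X_i,*)$, for moment-angle complexes, and for contractible $X_i$.

### What is new

- Theorem A is a natural, multiplicative Cartan formula for every cohomology theory, under a necessary and sufficient hypothesis.
- Theorem B turns it into generators and relations. In particular, it determines $H^*(Z_K(\underline P);\mathbb F_p)$ as an algebra over the Steenrod algebra for all pairs of finite type. It determines the odd-primary Morava $K$-theory rings for all finite pairs. Over a field, the ring structure alone was already known [9].
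- Theorem C computes the integral groups for all CW pairs. It removes the freeness hypothesis from [4, Corollary 5.5].
- Theorem D finds exactly which finite pairs admit an integral Cartan formula. For these pairs, Theorem A presents the integral cohomology ring, torsion included.

We do not determine the integral ring for pairs outside the range of Theorem D.

## 2. Statements

We work either with all pointed CW complexes, using compactly generated products, or with finite ones only. A *pair* is a pointed CW pair in the chosen class. Let $h$ be a reduced cohomology theory on this class, and write $h(W)$ for the graded group.

### Three model pairs

Let $D=[0,\infty]$, based at $\infty$. Put $S^0=\{0,\infty\}$ and $S^1=D/S^0$. Define
$$b=(S^0,S^0),\qquad c=(S^0,*),\qquad e=(D,S^0).$$
For a pair $P=(X,A)$, put
$$P^b=X,\qquad P^c=X/A,\qquad P^e=A.$$
For each letter $s\in\{b,c,e\}$ there is a map of pairs $\varphi_s:P\to s\wedge P^s$:

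- $\varphi_b:(X,A)\to(X,X)$ is the identity of $X$;
- $\varphi_c:(X,A)\to(X/A,*)$ is the quotient map $q$;
- $\varphi_e:(X,A)\to(D\wedge A,A)$ is any extension of the identity of $A$.

Order the letters cyclically by $c^+=b$, $b^+=e$, $e^+=c$. Put $\epsilon(e)=1$ and $\epsilon(b)=\epsilon(c)=0$. Define
$$\lambda_s:s\to s^+\wedge S^{\epsilon(s)},\qquad \rho_s:P^{s^+}\to S^{\epsilon(s)}\wedge P^s$$
as follows. The maps $\lambda_c,\lambda_b$ are inclusions, and $\lambda_e$ is the collapse $D\to S^1$. Set $\rho_c=q$ and $\rho_b=\iota$. Let $\rho_e=\partial:X/A\to S^1\wedge A$ be induced by $\varphi_e$.

The map $\partial$ is the Puppe map up to sign. Thus the $\rho_s$ induce the long exact sequence of $P$. We write all three of its maps as $d:h(P^s)\to h(P^{s^+})$.

### Links

For a word $t\in\{b,c,e\}^m$, put
$$L_t=\widehat Z_K(t_1,\dots,t_m),\qquad \underline P^t=P_1^{t_1}\wedge\dots\wedge P_m^{t_m}.$$
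Let $\sigma(t)=\{i:t_i=c\}$ and $\omega(t)=\{i:t_i=e\}$. By definition, $L_t$ is the one-point compactification of
$$\{x\in[0,\infty)^{\omega(t)}:\operatorname{supp}(x)\cup\sigma(t)\in K\}.$$
So $L_t$ is a point if $\sigma(t)\notin K$. Otherwise it is the unreduced suspension of $K_t=\operatorname{lk}(\sigma(t))|_{\omega(t)}$.

### The Cartan map

A smash factor in any one argument of $\widehat Z_K$ can be pulled outside. Hence the maps $\varphi_{t_i}$ induce
$$\varphi_t:\widehat Z_K(\underline P)\to L_t\wedge\underline P^t .$$
Let $t+i$ be the word obtained by replacing $t_i$ with $t_i^+$. Applying $\lambda$ and $\rho$ in coordinate $i$ gives
$$L_t\wedge\underline P^t\xrightarrow{\ \lambda\ }R_{t,i}:=L_{t+i}\wedge S^{\epsilon(t_i)}\wedge\underline P^t\xleftarrow{\ \rho\ }L_{t+i}\wedge\underline P^{t+i}.$$
We will check that $\lambda\varphi_t\simeq\rho\varphi_{t+i}$. The $\varphi_t^*$ therefore define the *Cartan map*
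$$\Phi:\ \operatorname{coker}\Big(\bigoplus_{t,i}h(R_{t,i})\xrightarrow{\lambda^*-\rho^*}\bigoplus_t h(L_t\wedge\underline P^t)\Big)\longrightarrow h(\widehat Z_K(\underline P)).$$

Multiply letters by $bs=sb=s$, $cc=c$, $ee=e$, leaving $ce$ and $ec$ undefined. Multiply words letterwise. When a product $st$ of words is defined, there are maps
$$L_{st}\to L_s\wedge L_t,\quad x\mapsto(x|_{\omega(s)},x|_{\omega(t)}),\qquad\text{and}\qquad P_i^{s_it_i}\to P_i^{s_i}\wedge P_i^{t_i}.\tag{2}$$
The latter are induced by the diagonal of $X_i$. Their smash product, after reordering factors, is
$$\Delta_{s,t}:L_{st}\wedge\underline P^{st}\to(L_s\wedge\underline P^s)\wedge(L_t\wedge\underline P^t).$$

**Definition.** A pair $P=(X,A)$ is *$h$-regular* if the functor
$$I(W)=\operatorname{im}\big(h(X\wedge W)\to h(A\wedge W)\big)$$
makes $I(Y/Y_0)\to I(Y)\to I(Y_0)$ exact for every pair $(Y,Y_0)$.

Since $I$ commutes with suspension, the Puppe sequence shows that regularity is equivalent to $I$ being a cohomology theory.

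A wedge decomposable pair is regular for every $h$, because $I(W)=h(B\wedge W)$. Every pair is regular for ordinary cohomology over a field, because then $I(W)=\operatorname{Hom}(\operatorname{im}\iota_*,\widetilde H^*(W))$.

**Theorem A.** *Let $h$ be any cohomology theory.*

1. *If $P_1,\dots,P_m$ are $h$-regular, then $\Phi$ is an isomorphism for every $K$.*
2. *The map $\Phi$ is natural for maps of pairs and for inclusions of complexes on $[m]$. It commutes with all additive cohomology operations. If $h$ is multiplicative, then*
$$\varphi_s^*(x)\cdot\varphi_t^*(y)=\begin{cases}\varphi_{st}^*\Delta_{s,t}^*(x\times y)&\text{if } st \text{ is defined},\\0&\text{otherwise.}\end{cases}$$
3. *Conversely, $P_1$ is $h$-regular if $\Phi$ is onto when $K$ is two disjoint points and $P_2$ is arbitrary. In the finite setting, $P_1$ is also $h$-regular if $\Phi$ is onto for every $K$ with $P_2=\dots=P_m=e$.*

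### Generators and relations

Now let $h$ be multiplicative and graded commutative. Tensor products are over $h(S^0)$. For $u\in h(L_t)$ and $x_i\in h(P_i^{t_i})$, put
$$\langle u;x_1,\dots,x_m\rangle_t=\varphi_t^*(u\times x_1\times\dots\times x_m).$$
Let $d_i:h(L_{t+i})\to h(L_t)$ be induced by $\lambda_{t_i}$. These are the two restriction maps and the connecting map in the link–deletion sequence at the vertex $i$. To fix signs, let $\xi\in h^1(S^1)$ be the suspension of the unit. The connecting maps are $d_iu=\lambda^*(u\times\xi)$ and $dx=\partial^*(\xi\times x)$.

Let $u*v\in h(L_{st})$ be the product induced by the first map in (2). For ordinary cohomology, one restricts both classes to the link of $\sigma(st)$ and applies the known product for its real moment-angle complex [2, 6, 7]. The description by compactified cones follows [7].

**Theorem B.** *Assume one of the following.*

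- *The pairs are finite, and the images of the three maps $d$ for each pair are projective over $h(S^0)$.*
- *The pairs have finite type, and $h$ is ordinary cohomology over a field.*

*Then the following hold.*

1. *The module $h(\widehat Z_K(\underline P))$ is the quotient of $\bigoplus_t h(L_t)\otimes\bigotimes_i h(P_i^{t_i})$ by the relations*
$$\langle d_iu;x_1,\dots,x_m\rangle_t=(-1)^{\epsilon(t_i)(|x_1|+\dots+|x_{i-1}|)}\langle u;x_1,\dots,dx_i,\dots,x_m\rangle_{t+i}.\tag{3}$$
2. *The product of classes of types $s$ and $t$ is zero if $st$ is undefined. Otherwise*
$$\langle u;x_1,\dots,x_m\rangle_s\cdot\langle v;y_1,\dots,y_m\rangle_t=(-1)^\kappa\langle u*v;x_1y_1,\dots,x_my_m\rangle_{st}.$$
*Here $x_iy_i$ is the usual absolute or relative cup product, and $\kappa=|v|\sum_i|x_i|+\sum_{i>j}|x_i||y_j|$.*
3. *If a natural operation $\theta$ preserves cross products, then*
$$\theta\langle u;x_1,\dots,x_m\rangle_t=\langle\theta u;\theta x_1,\dots,\theta x_m\rangle_t .$$
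*This applies to the total Steenrod square, the total reduced power and the Adams operations. The mod $p$ Bockstein acts by the Leibniz rule.*
4. *Choose complements $V_i(s)\subset h(P_i^s)$ to $\ker d$. Then the brackets give an isomorphism*
$$\bigoplus_t h(L_t)\otimes V_1(t_1)\otimes\dots\otimes V_m(t_m)\ \cong\ h(\widehat Z_K(\underline P)).$$

Part 4 recovers (1). To compute a product or an operation in that decomposition, apply part 2 or 3 and then reduce with (3).

In particular, for fixed $K$, the unstable algebra $H^*(Z_K(\underline P);\mathbb F_p)$ is a functor of the long exact sequences of the pairs, equipped with their cup products and Steenrod actions. This includes algebraic morphisms that are not induced by maps of spaces.

The first hypothesis of Theorem B holds for all finite pairs in Morava $K$-theory at an odd prime. In complex $K$-theory, it holds for finite pairs whenever the $K$-groups of $X_i$, $A_i$ and $X_i/A_i$ are torsion-free.

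### Integer coefficients

**Theorem C.** *For arbitrary CW pairs, the reduced cellular chain complex of $\widehat Z_K(\underline P)$ is chain homotopy equivalent to the complex (7) below. That complex is built from the simplicial chains of the $K_t$ and from presentations of the integral homology long exact sequences of the $P_i$. In particular, $K$ and the isomorphism classes of these sequences determine the homology and cohomology groups of $\widehat Z_K(\underline P)$ with any coefficients.*

Call an exact sequence *split* if every image in it is a direct summand.

**Theorem D.** *For a finite pair $P$, the following are equivalent.*

- (a) *The integral cohomology long exact sequence of $P$ is split.*
- (b) *$P$ is $\widetilde H^*(-;G)$-regular for every abelian group $G$.*
- (c) *$P$ is $\widetilde H^*(-;\mathbb Z)$-regular.*
- (d) *There is a finite wedge decomposable pair $P'$ such that, for every $K$, the spaces $\widehat Z_K(P,e,\dots,e)$ and $\widehat Z_K(P',e,\dots,e)$ have abstractly isomorphic integral cohomology groups.*

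*Suppose that finite pairs $P_1,\dots,P_m$ satisfy these conditions. Let $W_i(b),W_i(c),W_i(e)$ be finite wedges of spheres and Moore spaces with reduced integral cohomology $\operatorname{im}\iota_i^*$, $\ker\iota_i^*$, $\operatorname{coker}\iota_i^*$ respectively. Then*
$$\widetilde H^*(\widehat Z_K(\underline P);G)\cong\bigoplus_t\widetilde H^*\big(L_t\wedge W_1(t_1)\wedge\dots\wedge W_m(t_m);G\big).\tag{4}$$

## 3. The Cartan map and products

We repeatedly use an elementary fact.

> $(*)$ If $Y$ is contractible and $(X,A)$ is a CW pair, then every map $A\to Y$ extends over $X$, uniquely up to homotopy rel $A$.

By $(*)$, the map $\varphi_e$ exists, and $\varphi_e$ and $\partial$ are natural up to homotopy. Thus $\varphi_s$, $\lambda_s\wedge1$ and $1\wedge\rho_s$ are natural transformations on the homotopy category of pairs. We claim that
$$(\lambda_s\wedge1)\varphi_s\simeq(1\wedge\rho_s)\varphi_{s^+}:\ P\to s^+\wedge S^{\epsilon(s)}\wedge P^s .\tag{5}$$
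For $s=c$ and $s=e$, the two maps are equal. For $s=b$, they map to $(D\wedge X,X)$ and agree on $A$, so $(*)$ applies.

The functor $\widehat Z_K$ preserves homotopies of maps of pairs. Hence $\Phi$ is well defined and natural. All maps in its definition are induced by maps of spaces, so it commutes with additive operations.

For products, write $(X,A)\wedge(X',A')=(X\wedge X',A\wedge A')$. Let $s,t$ be letters, and consider
$$P\xrightarrow{\ \Delta\ }P\wedge P\xrightarrow{\varphi_s\wedge\varphi_t}(s\wedge P^s)\wedge(t\wedge P^t).\tag{6}$$

If $\{s,t\}=\{c,e\}$, the target has contractible total space and a one-point subspace. So (6) is null-homotopic by $(*)$.

Otherwise there is a map $st\to s\wedge t$, given by the diagonal when $s=t=e$ and by the evident identification in the other cases. Smash it with $P^{st}\to P^s\wedge P^t$ and precompose with $\varphi_{st}$. If neither letter is $e$, the result equals (6). If one letter is $e$, the result agrees with (6) on $A$, and the target has contractible total space. In both cases the result is homotopic to (6).

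As in [2], the reduced diagonal of $\widehat Z_K(\underline P)$ factors as
$$\widehat Z_K(\underline P)\xrightarrow{\widehat Z_K(\Delta)}\widehat Z_K(\underline P\wedge\underline P)\longrightarrow\widehat Z_K(\underline P)\wedge\widehat Z_K(\underline P).$$
The second map reorders coordinates, and is natural in both copies of $\underline P$. Now let $s,t$ be words, and apply the preceding homotopies in each coordinate. We find that $(\varphi_s\wedge\varphi_t)\Delta$ is homotopic to $\Delta_{s,t}\varphi_{st}$ if $st$ is defined, and is null-homotopic otherwise. This proves Theorem A(2).

## 4. Proof of Theorem A(1) and A(3)

### One variable

For pairs $P=(X,A)$ and $Q=(Y,Y_0)$, put
$$P\boxtimes Q=(X\wedge Y_0)\cup(A\wedge Y).$$
The two pieces meet in $A\wedge Y_0$. Let $\bar Y=Y\cup(D\wedge Y_0)\simeq Y/Y_0$, and denote the inclusions by $j:Y_0\to Y$ and $k:Y\to\bar Y$.

**Lemma 1.** *A pair $P$ is $h$-regular if and only if the following holds for every $Q$.*

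> $(\dagger)$ *If $a\in I(Y_0)$ extends to a class in $h(A\wedge Y)$, then it extends to a class in $I(Y)$.*

*Proof.* Condition $(\dagger)$ is exactness of $I^n(Y)\to I^n(Y_0)\to I^{n+1}(\bar Y)$. It therefore holds if $I$ is a cohomology theory. Conversely, a class on $A\wedge Y$ extends over $A\wedge\bar Y$ exactly when it vanishes on $A\wedge Y_0$. So $(\dagger)$ for the pair $(\bar Y,Y)$ is exactness of $I(\bar Y)\to I(Y)\to I(Y_0)$. ∎

Write $Z=P\boxtimes Q$. Applying $-\boxtimes Q$ to the maps $\varphi_s$ gives
$$f_b:Z\to X\wedge Y,\qquad f_c:Z\to(X/A)\wedge Y_0,\qquad f_e:Z\to A\wedge\bar Y.$$
On $A\wedge Y$, these maps restrict to $\iota\wedge1$, the constant map, and $1\wedge k$. The map $f_c$ is the quotient map $Z\to Z/(A\wedge Y)$.

Let $T(P,Q)$ be the quotient of
$$h(X\wedge Y)\oplus h((X/A)\wedge Y_0)\oplus h(A\wedge\bar Y)$$
by the three families of relations arising from (5):

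- **(R1)** $(q\wedge1)^*z\sim(1\wedge j)^*z$ for $z\in h((X/A)\wedge Y)$.
- **(R2)** $(1\wedge k)^*z\sim(\iota\wedge1)^*z$ for $z\in h(X\wedge\bar Y)$.
- **(R3)** $\pi^*z\sim(\partial\wedge1)^*z$ for $z\in h(S^1\wedge A\wedge Y_0)$.

Here $\pi:A\wedge\bar Y\to S^1\wedge A\wedge Y_0$ collapses $A\wedge Y$. By (5), the formula $\Psi(u,v,w)=f_b^*u+f_c^*v+f_e^*w$ defines a map $\Psi:T(P,Q)\to h(Z)$.

**Lemma 2.** *If $P$ is $h$-regular, then $\Psi$ is an isomorphism for every $Q$. For any $P$, surjectivity of $\Psi$ implies $(\dagger)$ for the given $Q$.*

*Proof.* Suppose first that $P$ is regular.

*Surjectivity.* Let $\zeta\in h(Z)$. Its restriction $a$ to $A\wedge Y_0$ extends over both $X\wedge Y_0$ and $A\wedge Y$. By $(\dagger)$, it is the restriction of some $u\in h(X\wedge Y)$. Subtracting $f_b^*u$, we may assume that $a=0$.

The restriction of $\zeta$ to $A\wedge Y$ is then $(1\wedge k)^*w$ for some $w$. So $\zeta-f_e^*w$ vanishes on $A\wedge Y$, and hence lies in the image of $f_c^*$.

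*Injectivity.* Suppose $\Psi(u,v,w)=0$. Restriction to $A\wedge Y$ gives
$$(\iota\wedge1)^*u+(1\wedge k)^*w=0 .$$
This equation persists when we change the triple by relations.

It shows that $(\iota\wedge1)^*u\in I(Y)$ vanishes in $I(Y_0)$. By regularity, $(\iota\wedge1)^*u=(\iota\wedge k)^*z$ for some $z\in h(X\wedge\bar Y)$. Using (R2) for $z$, we may assume that $(\iota\wedge1)^*u=0$.

Now $u$ lies in the image of $(q\wedge1)^*$, so by (R1) we may assume that $u=0$. The displayed equation then gives $(1\wedge k)^*w=0$. Hence $w$ lies in the image of $\pi^*$, and by (R3) we may assume that $w=0$ as well.

We are left with $f_c^*v=0$. Thus $v$ is the coboundary of some $y\in h(A\wedge Y)$ for the pair $(Z,A\wedge Y)$. Let $\delta$ be the coboundary for $(X\wedge Y,A\wedge Y)$. Naturality gives $v=(1\wedge j)^*\delta y$. By (R1),
$$v\sim(q\wedge1)^*\delta y=0 .$$

*The converse.* Suppose that $\Psi$ is onto, and let $a$ be as in $(\dagger)$. By Mayer–Vietoris, $a$ is the restriction of a class on $Z$, say $\Psi(u,v,w)$. Both $f_c$ and $f_e$ are null-homotopic on $A\wedge Y_0$. Therefore $a$ is the restriction of $u$, which proves $(\dagger)$. ∎

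### Several variables

Fix $i$. Let $Y$ and $Y_0$ be the polyhedral smash products of the other $m-1$ pairs over the deletion and the link of $i$, respectively. If $i$ is a ghost vertex, take $Y_0=*$. Then, naturally in $P_i$,
$$\widehat Z_K(\underline P)=P_i\boxtimes(Y,Y_0).$$

Let $F$ be any contravariant homotopy functor from $m$-tuples of pairs to graded abelian groups. Displaying only the $i$th argument, define
$$(T_iF)(P_i)=\operatorname{coker}\Big(\bigoplus_sF(s^+\wedge S^{\epsilon(s)}\wedge P_i^s)\xrightarrow{\lambda^*-\rho^*}\bigoplus_sF(s\wedge P_i^s)\Big).$$
This is again such a functor, and (5) gives a natural map $T_iF\to F$.

Take $F=h\circ\widehat Z_K$. By Lemma 2, $T_iF\to F$ is an isomorphism whenever the $i$th argument is regular, *whatever the other arguments are*. For $j\ne i$, the construction $T_j$ leaves the $i$th argument unchanged. Hence, when all the $P_i$ are regular, every arrow in
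$$T_1\cdots T_mF\to T_1\cdots T_{m-1}F\to\dots\to T_1F\to F$$
is an isomorphism at $\underline P$.

The iterated cokernel on the left is $\bigoplus_t h(L_t\wedge\underline P^t)$ modulo the sum of the relations in the individual coordinates. It is therefore the source of $\Phi$, and the composite is $\Phi$. This proves A(1).

### Necessity

**Lemma 3.** *For every finite pair $Q$, there are a complex $K$ and a pair $Q'\simeq S^1\wedge Q$ such that $\widehat Z_K(P,e,\dots,e)=P\boxtimes Q'$ for all $P$.*

*Proof.* Replace $Q$ by a homotopy equivalent simplicial pair $(N,N_0)$ on vertices $2,\dots,m$, based at a vertex. Let
$$K=N\cup\{\tau\cup\{1\}:\tau\in N_0\}.$$
The deletion of $1$ is $N$, and its link is $N_0$. So $Q'$ is the pair of their unreduced suspensions. Collapsing the suspension of the base vertex gives $Q'\simeq S^1\wedge Q$. ∎

The map $\Phi$ factors through $T_1F\to F$. Thus surjectivity of $\Phi$ implies surjectivity of $\Psi$ in the first variable.

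If $K$ is two points, then $\widehat Z_K(P_1,Q)=P_1\boxtimes Q$. The first assertion of A(3) follows from Lemmas 2 and 1. For the second, Lemmas 3 and 2 give $(\dagger)$ for the suspension of every finite pair $Q$. This is equivalent to $(\dagger)$ for $Q$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Under either hypothesis, each long exact sequence splits over $h(S^0)$, and its terms are projective. The cross product
$$h(W)\otimes h(P_i^s)\to h(W\wedge P_i^s)$$
is an isomorphism for all the spaces $W$ that occur. In the finite case, both sides are cohomology theories in $W$ that agree on $S^0$. In the field case, this is the usual Künneth theorem.

In the finite case, it follows that $I(W)\cong h(W)\otimes\operatorname{im}\iota_i^*$, so $P_i$ is regular. Regularity over a field was noted in Section 2. Thus Theorem A applies.

By the Künneth isomorphism, $h(L_t\wedge\underline P^t)=h(L_t)\otimes\bigotimes_i h(P_i^{t_i})$. Similarly, $h(R_{t,i})$ is spanned by classes $u\times x_1\times\dots\times x_m$, with $\xi$ inserted after $u$ when $t_i=e$. Applying $\lambda^*-\rho^*$ to these classes gives (3). The sign comes from moving $\xi$ past $x_1,\dots,x_{i-1}$. This proves part 1.

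Part 2 is A(2) with the Koszul sign written out. Part 3 holds because $\varphi_t$ is a map of spaces.

For part 4, first consider one pair $P$, with complements $V(s)$. The map $d$ is injective on $V(s)$, and
$$h(P^{s^+})=V(s^+)\oplus dV(s).$$
For a pair $Q$, put $N_s=h(s\boxtimes Q)$. The maps $d:N_{s^+}\to N_s$ induced by $\lambda_s$ form, up to sign, the long exact sequence of $Q$. In particular, $d^2=0$. By Lemma 2,
$$h(P\boxtimes Q)=\Big(\bigoplus_sN_s\otimes h(P^s)\Big)\Big/\big(du\otimes x\sim u\otimes dx\big).$$
The relations with $x\in V(s)$ eliminate precisely the summands $N_{s^+}\otimes dV(s)$. The remaining relations have $x=dy$, with $y$ in one of the complements, and say that $du\otimes dy\sim0$. They follow from the first ones, since $du\otimes dy\sim d^2u\otimes y=0$. Therefore
$$h(P\boxtimes Q)\cong\bigoplus_s h(s\boxtimes Q)\otimes V(s).$$
Applying this successively to $P_m,\dots,P_1$ proves part 4. ∎

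## 6. Proof of Theorem C

A *chain pair* $\mathbf C=(C,C')$ consists of a chain complex $C$ and a subcomplex $C'$, such that $C'$ and $C/C'$ are degreewise free abelian. Maps and homotopies must preserve the subcomplex.

Let $\mathcal H(\mathbf C)$ be the homology long exact sequence of $\mathbf C$, regarded as a single exact chain complex. A *quasi-isomorphism* of chain pairs is a map inducing an isomorphism on $\mathcal H$.

The next lemma is classical in substance: the use of the exact sequence as a complete invariant goes back to Kelly [8]. We include a proof because we need its construction.

**Lemma 4.** *Chain pairs with isomorphic long exact sequences receive quasi-isomorphisms from a common chain pair. This pair can be chosen finitely generated if the sequence is finitely generated.*

*Proof.* Call the shifts of the reduced cellular chain pairs of $b,c,e$ *elementary*. Homotopy classes of maps from their $n$-fold shifts to $\mathbf C$ are, respectively,
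$$H_n(C'),\qquad H_n(C),\qquad H_{n+1}(C/C').$$
The first two identifications are immediate. In the third case, a map is an element $z\in C_{n+1}$ whose boundary lies in $C'$. A homotopy changes $z$ by a boundary plus an element of $C'_{n+1}$.

The long exact sequence of an elementary pair is $0\to\mathbb Z\xrightarrow{\cong}\mathbb Z\to0$. Its first copy of $\mathbb Z$ is in the position just listed, and every position occurs. Consequently, for a direct sum $\mathbf F$ of elementary pairs,
$$[\mathbf F,\mathbf C]=\operatorname{Hom}(\mathcal H(\mathbf F),\mathcal H(\mathbf C)),$$
where the right side consists of chain maps.

Given the sequence $\mathcal H$, a choice of generators yields such a sum $\mathbf F_0$ and a surjection $\mathcal H(\mathbf F_0)\to\mathcal H$. The kernel is an exact complex of free abelian groups. It is therefore a direct sum of two-term complexes as above, say $\mathcal H(\mathbf F_1)$. Realize its inclusion by a map $g:\mathbf F_1\to\mathbf F_0$.

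The mapping cone $\operatorname{Cone}(g)$ is a chain pair. Since $\mathcal H(g)$ is injective, $\mathcal H(\operatorname{Cone}(g))=\operatorname{coker}\mathcal H(g)$.

Now let $\mathcal H(\mathbf C)\cong\mathcal H$. The surjection is realized by a map $\mathbf F_0\to\mathbf C$ whose composite with $g$ is null-homotopic. This map extends to $\operatorname{Cone}(g)\to\mathbf C$, and the extension is a quasi-isomorphism. If $\mathcal H$ is finitely generated, both sums can be taken finite. ∎

For chain pairs $\mathbf C_1,\dots,\mathbf C_m$, define the subcomplex
$$\mathcal Z_K(\mathbf C_1,\dots,\mathbf C_m)=\sum_{\sigma\in K}\ \bigotimes_{i\in\sigma}C_i\otimes\bigotimes_{i\notin\sigma}C_i'\ \subset\ C_1\otimes\dots\otimes C_m .$$
For the reduced cellular chain pairs of the $P_i$, this is the reduced cellular complex of $\widehat Z_K(\underline P)$.

Filter it by adding the faces of $K$ one at a time. The successive quotients are
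$$\bigotimes_{i\in\sigma}(C_i/C_i')\otimes\bigotimes_{i\notin\sigma}C_i' .$$
Quasi-isomorphisms between complexes of free abelian groups are chain homotopy equivalences. So the filtration shows that $\mathcal Z_K$ takes quasi-isomorphisms of chain pairs to chain homotopy equivalences.

Choose $g_i:\mathbf F_{i,1}\to\mathbf F_{i,0}$ from a presentation of the homology sequence of $P_i$, as in Lemma 4. The reduced cellular complex of $\widehat Z_K(\underline P)$ is then chain homotopy equivalent to
$$\mathcal Z_K\big(\operatorname{Cone}(g_1),\dots,\operatorname{Cone}(g_m)\big).\tag{7}$$

This is the total complex of an $m$-cube. The vertices of the cube are $\mathcal Z_K(\mathbf F_{1,j_1},\dots,\mathbf F_{m,j_m})$ for $j\in\{0,1\}^m$, and its edges are induced by the $g_i$. Each vertex is a direct sum of shifts of the reduced cellular complexes of the $L_t$. These are, up to a shift, the augmented simplicial chain complexes of the $K_t$. Theorem C follows. ∎

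## 7. Proof of Theorem D

In this section $H$ denotes reduced integral cohomology.

### (a) implies (b), (d) and formula (4)

Under (a), the groups $\operatorname{im}\iota^*$, $\ker\iota^*$ and $\operatorname{coker}\iota^*$ are isomorphic to summands of $H(X)$ or $H(A)$. They are thus finitely generated, and torsion-free in degrees $0$ and $1$. So the spaces $W(s)$ exist.

The pair $P'=\bigvee_s s\wedge W(s)$ is wedge decomposable. By (a), its cohomology long exact sequence is isomorphic to that of $P$.

Apply Lemma 4 to the cellular cochain pairs of $P$ and $P'$, and dualize. This joins their cellular chain pairs by quasi-isomorphisms. Hence the functors $I$ for $P$ and $P'$ are naturally isomorphic, for every coefficient group. This gives (b).

By Theorem C, we may replace $P$ by $P'$ in any coordinate without changing the cohomology groups. This gives (d). It also gives (4), because smash products distribute over wedges:
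$$\widehat Z_K(P_1',\dots,P_m')=\bigvee_tL_t\wedge W_1(t_1)\wedge\dots\wedge W_m(t_m).$$

Clearly (b) implies (c).

Call a finite complex $W$ *torsion* if $H(W)$ is finite. Condition (c) implies the following condition.

> **(T)** The sequence $I(\bar Y)\to I(Y)\to I(Y_0)$ is exact whenever $Y$ and $Y_0$ are torsion.

It remains to prove that (d) implies (T), and that (T) implies (a).

### (d) implies (T)

By Lemma 3, the graded groups $H(P\boxtimes Q)$ and $H(P'\boxtimes Q)$ are isomorphic for every finite pair $Q$. Taking $Q=(W,W)$, $(W,*)$ and $(D\wedge W,W)$ shows that
$$H(X\wedge W),\qquad H(A\wedge W),\qquad H((X/A)\wedge W)$$
are isomorphic to the corresponding groups for $P'$.

In a bounded exact sequence of finite groups, the orders of the groups determine the orders of all images. We use this fact degree by degree. It shows first that $|I(W)|$ is the same for $P$ and $P'$ whenever $W$ is torsion.

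Let $Y,Y_0$ be torsion, and put
$$S=\operatorname{im}\big(H(A\wedge\bar Y)\to H(A\wedge Y)\big).$$
The subgroup $S$ is an image in the exact sequence of $(A\wedge Y,A\wedge Y_0)$. The subgroup $I(Y)+S$ is an image in the Mayer–Vietoris sequence of $P\boxtimes(\bar Y,Y)$. So the orders of $I(Y)$, $S$ and $I(Y)+S$ are the same for $P$ and $P'$. The same then holds for the order of
$$I(Y)\cap S=\ker\big(I(Y)\to I(Y_0)\big).$$

Apply this conclusion also to the torsion pair $(\bar Y,Y)$. It follows that the kernel, and hence the image, of $I(\bar Y)\to I(Y)$ has the same order for $P$ and $P'$.

For the regular pair $P'$, this image equals $\ker(I(Y)\to I(Y_0))$. For $P$, it is contained in that kernel and has the same order. This proves (T).

### (T) implies (a)

Consider the long exact sequence of $P\wedge W$ as a sequence of functors of $W$. Its three image functors $I'$, $I$, $I''$ fit into natural short exact sequences
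$$0\to I'\to H(X\wedge-)\to I\to0,\qquad 0\to I\to H(A\wedge-)\to I''\to0,$$
up to a degree shift in $I''$. By (T) and the Puppe sequence, $I$ takes torsion pairs to long exact sequences. Hence $I'$ and $I''$ do too.

Let $F_0\xrightarrow{d}F_1\xrightarrow{d}F_2$ be any three consecutive terms of the sequence of functors. At $W=S^2$ we recover the sequence of $P$, shifted by two. A pure subgroup of a finitely generated abelian group is a direct summand. So it suffices to show that $dF_1(S^2)$ is pure in $F_2(S^2)$.

Suppose that $x\in F_1(S^2)$ and that $dx$ is divisible by $n\ge2$. Choose $\ell\ge1$ annihilating the torsion of $H(X)$, $H(A)$ and $H(X/A)$.

Let $M_n$ be the cofibre of the degree $n$ self-map of $S^1$, with pinch map $p_n:M_n\to S^2$. For each $F_j$, the kernel of $p_n^*$ is $nF_j(S^2)$. There is a map $g:M_n\to M_{n\ell}$ that has degree $\ell$ on $S^1$ and satisfies $p_{n\ell}g=p_n$.

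Put $x'=p_{n\ell}^*x$. Then $g^*dx'=p_n^*dx=0$. The image functor $dF_1$ is exact on the cofibre sequence of $g$. So there is a class $w\in F_1(M_{n\ell})$, pulled back from the cofibre, with $dw=dx'$. In particular, $g^*w=0$. By exactness of the original sequence,
$$x'-w=dv\qquad\text{for some }v\in F_0(M_{n\ell}).$$

The restriction of $v$ to $S^1$ is annihilated by $n\ell$. It is thus torsion, and so it is annihilated by $\ell$. Therefore $g^*v$ vanishes on $S^1$, and $g^*v=p_n^*\bar v$ for some $\bar v\in F_0(S^2)$. We obtain
$$p_n^*(x-d\bar v)=g^*(x'-dv)=g^*w=0 .$$
Hence $x-d\bar v=nz$ for some $z$, and $dx=n\,dz$. This proves purity, and completes the proof of Theorem D. ∎

## 8. Examples

In each example, all the pairs $P_i$ are equal.

**Steenrod squares that move between links.** Let $X$ be the mapping cylinder of the suspended Hopf map $A=S^{n+1}\to S^n$, where $n\ge3$. Work over $\mathbb F_2$. Let $x\in\widetilde H^n(X/A)$ and $a\in\widetilde H^{n+1}(A)$ be the generators. Then $Sq\,x=x+da$ and $Sq\,a=a$.

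Theorem B(4) gives one shifted copy of $\widetilde H^*(\operatorname{lk}\sigma)$ for each $\sigma\in K$. Write $\langle u\rangle_\sigma$ for the bracket with $x$ in the positions of $\sigma$ and $a$ elsewhere. By B(3) and relation (3),
$$Sq\langle u\rangle_\sigma=\sum_{\tau\subset\sigma}\langle d_\tau\,Sq\,u\rangle_{\sigma\setminus\tau},$$
where $d_\tau$ is the composite of the connecting maps $d_i$ for $i\in\tau$.

If $K$ is the boundary of a simplicial polytope, these connecting maps are isomorphisms of one-dimensional spaces. Thus $\widetilde H^*(\widehat Z_K)$ has a basis $\{z_\sigma\}_{\sigma\in K}$ with
$$Sq^{2r}z_\sigma=\sum_{\tau\subset\sigma,\ |\tau|=r}z_{\sigma\setminus\tau}.$$
The wedge decomposable replacement of [4] gives a wedge of spheres here, so it detects none of these operations.

**Relative cup products are needed.** Let $X$ be the Hopf disc bundle over $S^2$, with boundary $A=S^3$, and let $K$ be two points. Integral generators $x\in H^2(X,A)$ and $a\in H^3(A)$ satisfy $x^2=\pm da$. Here $L_{cb}=L_{ce}=S^0$ and $L_{ee}=S^1$. Theorem B, applied with disjoint base points, gives
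$$\langle1;x,1\rangle_{cb}\cdot\langle1;x,a\rangle_{ce}=\pm\langle1;da,a\rangle_{ce}=\pm\langle d_1(1);a,a\rangle_{ee}\ne0 .$$
This agrees with Poincaré duality in the closed $7$-manifold $Z_K=\partial(X\times X)$.

The image of $x$ in $H^*(X)$ has square zero. So this product is missed by the list in [4, §11.4], which uses only the products in $H^*(X)$ and $H^*(A)$. Zheng found this phenomenon with a related pair [9, Example 7.13].

**Torsion is allowed.** For $0<2r<n$, the integral restriction map of $(\mathbb RP^n,\mathbb RP^{2r})$ is an isomorphism in degrees at most $2r$ and is zero above. The long exact sequence is therefore split. Theorems A and D present the integral cohomology ring of its polyhedral product for every $K$. This pair satisfies none of the integral freeness hypotheses in [3, 4, 9].

**Some hypothesis is necessary.** Let $X$ be the Möbius band and $A$ its boundary. For $K$ equal to two points, Mayer–Vietoris gives
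$$H_2(\widehat Z_K)=\mathbb Z^2/\langle(2,-2)\rangle\cong\mathbb Z\oplus\mathbb Z/2 .$$
Suppose that a wedge decomposable pair $(B\vee C,B\vee E)$ gave the same integral homology for all $K$. The two complexes with $m=1$ force $B\vee C$ and $B\vee E$ to have the homology of a circle. So $B$, $C$ and $E$ have torsion-free homology. By [4, Corollary 2.5], the polyhedral smash product over two points then has torsion-free homology, a contradiction.

Thus the replacement by wedge decomposable pairs described in the introduction of [5] cannot be made integrally, independently of $K$, for all finite connected pairs.
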